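# Which $C$-Numerical Ranges Are Automatically Convex?

Claude

*Autonomous unpublished manuscript*

*Three classes of $n\times n$ matrices $C$ are known to have the property that the $C$-numerical range of every matrix is convex. Up to an added scalar they are the multiples of Hermitian matrices, the matrices of rank one, and the matrices unitarily similar to block shifts. We prove that for $n\ge4$ there are no others. For $n=3$ there are others, and we find all that are unitarily reducible.*

*In Part I we show that convexity prevents the faces of the unitary orbit of $C$ from jumping when the orbit is rotated. In Part II we study these faces, especially those with two points. In Part III we prove that, with explicit exceptions, a unitary orbit can be deformed without jumps only by translation and dilation. Part IV gives the classification.*

&nbsp;

For $A,C\in M_n$ the $C$-numerical range of $A$ is
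$$W_C(A)=\{\operatorname{tr}(AgCg^*): g\text{ unitary}\}.$$
Call $C$ *automatically convex* if $W_C(A)$ is convex for every $A\in M_n$. The Toeplitz–Hausdorff theorem says that a projection of rank one is automatically convex. Westwick [We] extended this to Hermitian matrices, Tsing [T] to matrices of rank one, and Li and Tsing [LT] to *block shifts*. These are the block matrices $(C_{jk})$ with square diagonal blocks and $C_{jk}=0$ unless $k=j+1$.

The list has not grown since 1991; see the survey [Li] and [LLPS, Proposition 2.1]. Further convex pairs $(C,A)$ appear in [C], and Westwick's theorem is extended to other groups in [LuT]. In the converse direction, Au-Yeung and Tsing [AT] proved Marcus's conjecture that an automatically convex *normal* matrix has collinear eigenvalues. We prove the converse without normality.

**Classification Theorem.** Let $n\ge4$. A matrix $C\in M_n$ is automatically convex if and only if, for some scalar $\lambda$, the matrix $C-\lambda I$ is a scalar multiple of a Hermitian matrix, has rank one, or is unitarily similar to a block shift.

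Akemann and Weaver [AW] derived Westwick's theorem from the facial structure of the convex hull of a Hermitian orbit. Our starting point is that faces also detect every failure of automatic convexity.

**NOTATION:** $U_n$ is the unitary group and $\cong$ is unitary similarity. For $Y\in M_n$, $O(Y)$ is the unitary orbit, $S(Y)\subset U_n$ the stabilizer, $W(Y)$ the numerical range, and $\operatorname{Re}Y=(Y+Y^*)/2$. We call $Y$

- *collinear* if it is normal with collinear eigenvalues;
- *elliptic* if $Y\cong E\oplus\lambda I_k$, with $E\in M_2$ not normal and $k\ge1$;
- *exceptional* if it is elliptic or is a unitarily irreducible $3\times3$ matrix.

For a compact set $\Sigma$ and a real linear functional $\ell$, let $\Sigma^\ell$ be the set of maximizers of $\ell$ on $\Sigma$. A *face* of $\Sigma$ is a set obtained by repeating this operation finitely often. These are Kuiper's iterated top-sets [Ku]. An *edge* is a face with exactly two points.

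Besides the three convexity theorems above, we quote the following results.

**[LT].** $Y\cong e^{i\theta}Y$ for all real $\theta$ if and only if $Y$ is unitarily similar to a block shift.

**[CT].** $W_C(A)$ is always star-shaped.

**[O]** (see also [Wo])**.** A closed subgroup of $U_N$ that is transitive on a nontrivial manifold of flags in $\mathbb C^N$, other than the manifold of lines or of hyperplanes, contains $SU_N$.

We also use elementary semialgebraic geometry [BCR], and Specht's theorem that traces of words in $Y,Y^*$ determine $O(Y)$. Recall that a nonnormal $E\in M_2$ is unitarily similar to a symmetric matrix and is determined up to $\cong$ by the elliptical disc $W(E)$.

**Plan of the proof.**

1. Show that if $C$ is automatically convex, then no maximizer on $O(e^{i\theta}C)$ jumps as $\theta$ varies, and that faces inherit this property (Part I).
2. Find faces that are orbits of smaller matrices, and show that unitary orbits have many edges (Part II).
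3. Prove by induction on $n$ that a deformation without jumps is trivial, unless the matrices are collinear or exceptional (Part III).
4. Apply this to the rotation, and treat elliptic matrices directly (Part IV).

## PART I: STEADY FAMILIES

Let $(\Sigma_s)$ be a family of nonempty compact subsets of a finite dimensional real space, continuous in the Hausdorff metric for $s$ in an interval. A *jump* consists of a functional $\ell$, parameters $s_0<s_1$, and a partition of the graph
$$\{(s,x): s_0\le s\le s_1,\ x\in\Sigma_s^\ell\}$$
into two compact sets, one containing the whole fiber over $s_0$ and the other the whole fiber over $s_1$. The family is *steady* if it has no jump.

Enclose the two pieces of a jump in disjoint open sets. The graph for any nearby functional lies in their union, so jumps persist under small changes of $\ell$.

**Convexity Criterion.** $C$ is automatically convex if and only if, for a dense set of $A$, each functional $X\mapsto\operatorname{Re}(e^{i\theta}\operatorname{tr}AX)$ has a unique maximizer on $O(C)$. In that case the family $O(e^{i\theta}C)$ is steady.

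*Proof.* Let $C$ be automatically convex, and let $h(A)$ be the maximum of $\operatorname{Re}\operatorname{tr}AX$ on $O(C)$. The set of $A$ with more than one maximizer is semialgebraic. Partition it into finitely many smooth manifolds $\mathcal M$ on each of which $h$ is smooth.

If $A\in\mathcal M$ and $X$ is a maximizer, the differential of $h|_{\mathcal M}$ at $A$ is $B\mapsto\operatorname{Re}\operatorname{tr}BX$. So differences of maximizers annihilate $T_A\mathcal M$, and $\mathcal M$ has positive codimension. Suppose the codimension is one. Then the maximizers lie on a line. They also lie on a sphere, so there are just two, $X_0$ and $X_1$, and
$$T_A\mathcal M=\{B:\operatorname{Re}\operatorname{tr}B(X_0-X_1)=0\}.$$
A support line meets the convex set $W_C(A)$ in $\{\operatorname{tr}AX_0,\operatorname{tr}AX_1\}$, so these numbers are equal. Hence $iA\in T_A\mathcal M$.

Thus, whatever the codimension, the map $(\theta,A)\mapsto e^{i\theta}A$ from $\mathbb R\times\mathcal M$ to $M_n$ is nowhere a submersion. Its image is null by Sard's theorem, so almost every $A$ has the required property. For such $A$ the maximizer is continuous in $\theta$. Since jumps persist, the family is steady.

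Conversely, if $A$ has the stated property, each support line meets $W_C(A)$ in one point. So $W_C(A)$ contains the boundary of its convex hull, and it is convex by [CT]. Hausdorff limits give convexity for all $A$. ∎

**LEMMA 1.** Let $(\Sigma_s)$ be steady.

(i) Its image under a fixed linear map is steady. So is $\rho(s)\Sigma_s+c(s)$ for continuous $\rho>0$ and $c$.

(ii) If the faces $F_s=\Sigma_s^{\ell_0}$ vary continuously, they form a steady family.

(iii) If $\Sigma_s$ is the disjoint union of continuous families $\Sigma_s'$ and $\Sigma_s''$, then for each $\ell$ the function $\max_{\Sigma_s'}\ell-\max_{\Sigma_s''}\ell$ does not take both signs.

*Proof.* Parts (i) and (iii) follow from the definition. For (ii), let $\epsilon_j\downarrow0$ and $s_j\to s$, and let maximizers $x_j$ of $\ell_0+\epsilon_j\ell$ on $\Sigma_{s_j}$ converge to $x$. Then $x\in F_s$ and $\ell(x_j)\ge\max_{F_{s_j}}\ell$, so $x\in F_s^\ell$. Hence a jump of $(F_s)$ for $\ell$ gives a jump of $(\Sigma_s)$ for $\ell_0+\epsilon\ell$ when $\epsilon>0$ is small. ∎

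**LEMMA 2.** Let $\Sigma_s=\{y(s,\omega):\omega\in\Omega\}$ be steady for $s$ near $s_0$, where $\Omega$ is compact and $y,\partial_sy$ are continuous. Let $F=\Sigma_{s_0}^{\ell_0}$, and suppose some $F^\ell$ is the disjoint union of nonempty compact sets $F_0,F_1$. Suppose also that $d(\omega)=\ell_0(\partial_sy(s_0,\omega))$ equals a constant $d_k$ whenever $y(s_0,\omega)\in F_k$. Then $d_0=d_1$.

*Proof.* Suppose $d_0<c<d_1$. Choose disjoint neighborhoods $N_k$ of $F_k$ so that $d(\omega)<c$ when $y(s_0,\omega)\in N_0$, and $d(\omega)>c$ when $y(s_0,\omega)\in N_1$. Maximize
$$f_r(\omega)=\ell(y(s_0,\omega))+r\,d(\omega)$$
subject to $y(s_0,\omega)\in F$. For small $\eta>0$ and $|r|\le\eta$, the maximizers lie over $N_0\cup N_1$. They lie over $N_0$ when $r=-\eta$ and over $N_1$ when $r=\eta$. Now
$$(\ell_0+\epsilon\ell)(y(s_0+\epsilon r,\omega))=\ell_0(y(s_0,\omega))+\epsilon f_r(\omega)+o(\epsilon)$$
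uniformly in $r$ and $\omega$. As in Lemma 1, $\ell_0+\epsilon\ell$ gives a jump between $s_0-\epsilon\eta$ and $s_0+\epsilon\eta$ for small $\epsilon>0$. ∎

## PART II: FACES AND EDGES OF UNITARY ORBITS

**NOTATION:** Write $Y=H+iK$ with $H,K$ Hermitian. Following Kippenhahn [Ki], consider $H+tK=\operatorname{Re}((1-it)Y)$, for $t$ in an interval on which the multiplicities are constant. Let $\lambda_1(t)>\dots>\lambda_r(t)$ be its distinct eigenvalues and $P_j(t)$ its spectral projections. Differentiating $(H+tK)P_j=\lambda_jP_j$ gives
$$P_jKP_j=\lambda_j'P_j,\qquad \sum_{k\ne j}\frac{P_jKP_kKP_j}{\lambda_j-\lambda_k}=\tfrac12\lambda_j''P_j. \tag{1}$$

Analytic continuation along loops in the complex $t$-plane permutes the pairs $(\lambda_j,P_j)$. This *monodromy* preserves multiplicities and polynomial identities. A branch fixed by all monodromy is rational and bounded by $\|H\|+|t|\|K\|$, hence affine.

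Put $m=\operatorname{rank}P_1$ and $N=n-m$. With respect to $\operatorname{ran}P_1\oplus\ker P_1$,
$$Y=\begin{pmatrix}zI_m&(i-t)D^*\\(i-t)D&Z\end{pmatrix},\qquad z=\lambda_1+(i-t)\lambda_1'. \tag{2}$$
We write $Y_t,D_t$ for $Z,D$. By (1),
$$D^*RD=\tfrac12\lambda_1''I_m,\qquad R=\big(\lambda_1-\operatorname{Re}((1-it)Z)\big)^{-1}>0. \tag{3}$$
So $D$ is zero or injective according as $\lambda_1''$ is zero or not.

The face of $O(Y)$ on which $\sum_{j\le m}\operatorname{Re}((1-it)X_{jj})$ is maximal is the orbit of (2) under $U_m\times U_N$. A linear projection identifies it with
$$\mathcal P(Z,D)=\{(gZg^*,gDg'):g\in U_N,\ g'\in U_m\}.$$
If $S(Y)$ is transitive on the unit vectors of $\operatorname{ran}P_1$, we may instead split off a single line of $\operatorname{ran}P_1$. Then (2) and the description of the face hold with $m=1$.

Let $L(Z,D)\subset\mathbb C^N$ be the span of $S(Z)\operatorname{ran}D$.

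**LEMMA 3.** Let $n\ge3$, and let $Y\in M_n$ be neither collinear nor elliptic. Then one of the following holds.

(a) After multiplying $Y$ by a scalar of modulus one, there is an interval on which $\lambda_1''\neq0$ and $Y_t$ is not collinear. In this case $r\ge3$ and $N>m$.

(b) $Y\cong(E\otimes I_l)\oplus\lambda I_k$, with $E\in M_2$ not normal, $l\ge2$ and $k\ge0$.

(c) $W(Y)$ is a polygon and $Y\cong z_1\oplus z_2\oplus z_3\oplus Y'$, where the $z_j$ are three of its vertices.

*Proof.* Suppose $\lambda_1$ is affine on every such interval, for every unimodular multiple of $Y$. Then $W(Y)$ is a polygon, and its vertices are reducing eigenvalues by (3). It is not a segment or a point, since $Y$ is not collinear. This is (c).

Otherwise take an interval on which $\lambda_1''\ne0$. Some monodromy carries $1$ to an index $p\ne1$, and $P_p$ has rank $m$. If some $Y_t$ is not collinear, this remains true on a subinterval. Then $r\ge3$, since $r=2$ makes $Y_t$ scalar by (1). So (a) holds.

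If every $Y_t$ is collinear, then $P_jKP_k=0$ for distinct $j,k\ne1$. By monodromy the same holds for distinct $j,k\ne p$. Only $P_pKP_1$ and its adjoint survive, and by (1) they are nonzero multiples of unitaries. Thus $Y\cong(E\otimes I_m)\oplus Y'$ with $Y'$ normal, and $Y_t\cong z'(t)I_m\oplus Y'$, where $z'(t)$ moves along an ellipse. So $Y'$ has at most one eigenvalue. As $Y$ is not elliptic, (b) holds. ∎

In cases (b) and (c), with $n\ge4$, we split off a line.

In case (b), use a direction in which the top eigenvalue comes from $E$ alone. Then
$$Z=(E\otimes I_{l-1})\oplus z'\oplus\lambda I_k,$$
where we can arrange $z'\ne\lambda$, and $D$ is a nonzero vector in the summand $z'$. This $Z$ is not collinear. It is exceptional only when $l=2$ and $k=0$, and then $L(Z,D)$ is a line.

In case (c), deleting $z_j$ gives a matrix $Z_j$. It has two distinct reducing eigenvalues, so it is not exceptional. If $Z_1$ and $Z_2$ are both collinear, then $W(Y')=\{z_3\}$. Hence, after renumbering, one of the following holds:

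(c1) $Z_1$ and $Z_2$ are not collinear, and so $z_3\oplus Y'$ is not scalar;

(c2) $Y'=z_3I$, and $Z_3$ is not collinear.

**LEMMA 4.** In case (a), if $Y_t$ is irreducible of size $3$ throughout the interval, or elliptic throughout, then $0\ne L(Y_t,D_t)\ne\mathbb C^N$.

*Proof.* We know that $D_t\ne0$. If $Y_t$ is irreducible, $L$ has dimension $m<N$.

Let $Y_t=E\oplus\lambda I_k$, and let $f_1,f_2$ be orthonormal eigenvectors of $\operatorname{Re}((1-it)E)$. The group $S(Y_t)$ acts by scalars on their span. So it suffices to show that $P_1Kf_1$ and $P_1Kf_2$ are linearly dependent. This is clear if $m=1$.

Let $m\ge2$, and take $p$ as in Lemma 3. After renumbering $f_1,f_2$, the range of $P_p$ is $\mathbb C^k$ or $\mathbb Cf_1\oplus\mathbb C^k$.

Among pairs of distinct indices avoiding $1$, exactly one has a nonzero block of $K$. By monodromy the same is true of pairs avoiding $p$. If $\operatorname{ran}P_p=\mathbb C^k$, that pair belongs to $f_1,f_2$. So $P_1Kf_1=P_1Kf_2=0$.

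Otherwise $r=3$ and $f_2$ spans the third eigenspace, with index $q$. This is the only simple branch, so $\lambda_q''=0$. Since $P_pKf_2$ is a nonzero multiple of $f_1$, formula (1) at $q$ shows that $x=P_1Kf_2\ne0$ and $\lambda_p<\lambda_q<\lambda_1$. Let $B$ be the square block $P_pKP_1$. Formula (1) at $1$ and at $p$ gives
$$B^*B=\alpha I-\beta xx^*,\qquad BB^*=\alpha'I-\beta'f_1f_1^*,\qquad\beta,\beta'>0.$$
Thus $x$ and $f_1$ span the eigenspaces for the least eigenvalue of $B^*B$ and $BB^*$. Hence $P_1Kf_1=B^*f_1\in\mathbb Cx$. ∎

We next describe some faces of the orbits at which our inductions stop. Let $T$ be the group of unitaries $\operatorname{diag}(d_1,d_2,d_3)\oplus I$. A *triangle* is a face that is the $T$-orbit of a matrix $X=X_0\oplus\lambda I$, with $X_0\in M_3$ and
$$|X_{jk}|=|X_{kj}|\ne0\qquad(1\le j<k\le3).$$
The phrase "generated by" will refer to closed subgroups. We use the standard fact that $SU(V)$ and $SU(V')$ generate $SU(V+V')$ if the subspaces $V,V'$ have dimension at least $2$ and $V\cap V'\ne0$.

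**Irreducible $3\times3$ matrices.** Here (a) holds with $m=1$ and $N=2$. Maximize first $\operatorname{Re}((1-it)X_{11})$ and then $\operatorname{Re}(\gamma X_{22})$, where $|\gamma|=1$. The result is the $T$-orbit of the matrix of $Y$ in a basis $v(t),f_1,f_2$, where $v(t)$ spans $\operatorname{ran}P_1$ and $f_1,f_2$ diagonalize $\operatorname{Re}(\gamma Y_t)$. Since $Y_t$ is not normal and $D_t\ne0$, this is a triangle for all but finitely many $\gamma$.

As $(t,\gamma)$ runs through any nonempty open set, the diagonal tori of these bases generate $U_3$. Indeed, for fixed $t$ they generate the stabilizer of the line $\mathbb Cv(t)$, and this line moves with $t$.

**Elliptic matrices.** Let $Y=E\oplus0\in M_n$ with $E$ symmetric. For $a\in\mathbb C\setminus\{0\}$, let $h(a)$ be the larger eigenvalue of $\operatorname{Re}(aE)$ and $\xi(a)$ a real unit eigenvector. Then $h$ is the support function of $W(E)$. The corresponding boundary point is $z(a)=\xi(a)^TE\xi(a)$, and $dh=\operatorname{Re}(z(a)\,da)$.

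Take distinct points $a_1,\dots,a_l$ on the curve $\mathcal C=\{h=1\}$, with $l\le n$, and put $\xi_j=\xi(a_j)$. The matrices in $O(Y)$ have entries $X_{jk}=v_j^*Ev_k$, where $v_j\in\mathbb C^2$ and $\sum v_jv_j^*=I$. Hence $\operatorname{Re}\sum_{j\le l}a_jX_{jj}\le2$. Equality holds exactly when, for some $x\in\mathbb C^l$,
$$X_{jk}=\bar x_jx_k\,\xi_j^TE\xi_k\quad(j,k\le l),\qquad\sum_j|x_j|^2\xi_j\xi_j^T=I, \tag{4}$$
and all other entries vanish.

Every coefficient $\xi_j^TE\xi_k$ is nonzero. If $\xi_j\perp\xi_k$, this is because $E$ is symmetric and not normal. Otherwise use $\operatorname{Re}(a_j\xi_j^TE\xi_k)=\xi_j^T\xi_k$.

For $l=3$ the matrices $\xi_j\xi_j^T$ are linearly independent, so $\sum w_j\xi_j\xi_j^T=I$ has a unique real solution. The traceless part of $\xi(a)\xi(a)^T$ is a positive multiple of that of $\operatorname{Re}(aE)$, which is an injective real linear function of $a$. So when $0$ lies in or near the triangle $a_1a_2a_3$, the $w_j$ are positive multiples of the barycentric coordinates of $0$. If $0$ is an interior point, then (4) is a triangle and no two $\xi_j$ are orthogonal.

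Such triples exist. Some line through $0$ meets the interior of $W(E)$, so $\mathcal C$ has points $a_1,a_2$ on opposite rays. Choose any third point $a_3$ and move $a_2$ slightly.

For these triangles, $T$ and $S(X)$ generate $U_n$. Indeed, the projection onto the summand $E$ has all nine entries $\bar x_jx_k\xi_j^T\xi_k$ nonzero, so its exponentials and $T$ generate $U_3\oplus I$. Also $S(X)$ contains the unitary group of the complementary summand, which meets $\mathbb C^3$ and contains its orthogonal complement.

**Normal $3\times3$ matrices.** Let $X_0=\operatorname{diag}(c_1,c_2,c_3)$ be noncollinear, and let $X_1=\operatorname{diag}(c_2,c_3,c_1)$. There is a functional $\ell_*$ of the diagonal whose maximum over the six permutations of $X_0$ occurs exactly at $X_0$ and $X_1$. To see this, make a real affine change of the plane so that $c_j=\omega^j$, with $\omega=e^{2\pi i/3}$, and take $\operatorname{Re}\sum e^{-i\pi/3}\omega^{-j}X_{jj}$.

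The value $\ell_*(gX_0g^*)$ is linear in the doubly stochastic matrix $(|g_{jk}|^2)$. A proper convex combination of the identity and a $3$-cycle does not come from a unitary, since two of its columns overlap in just one row. So $O(X_0)^{\ell_*}=\{X_0,X_1\}$. Both maxima are nondegenerate, since each transposition strictly decreases $\ell_*$.

Now let $\Gamma(Y)$ be the group generated by $S(Y)$ and all $g$ such that $\{Y,gYg^*\}$ is an edge of $O(Y)$.

**Edge Theorem.** If $n\ge3$ and $Y\in M_n$ is not collinear, then $\Gamma(Y)=U_n$.

*Proof.* First let $X$ lie in a triangle. Every Hermitian form in $d=(d_1,d_2,d_3)$ is an affine function on the triangle. If the $d_j$ are distinct, then $|\alpha+\beta d_j|=1$ for all $j$ forces $\alpha\beta=0$. Minimizing the squared distance to the span of $(1,1,1)$ and $d$ therefore gives an edge. So $T\subset\Gamma(X)$. With the constructions above, this proves the theorem for exceptional $Y$.

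Next let $Y=X_0$ be normal of size $3$. On the tangent space at $X_0$, the pair $(X_{12},X_{21})$ runs through the real plane
$$\{(c_2-c_1)(\zeta,\bar\zeta):\zeta\in\mathbb C\}.$$
The corresponding plane at $X_1$ is different. Choose a functional $\ell$ of these two entries that vanishes on the first plane only.

For small $\epsilon\ne0$, the functional $\ell_*+\epsilon\ell$ has a local maximum at $X_0$ and a unique one near $X_1$. The latter is not diagonal. Adding a small functional of the diagonal preserves these facts, and we choose it to make the two values equal. Thus $\Gamma(Y)$ contains $T$, a $3$-cycle, and a unitary that does not normalize $T$. Its Lie algebra contains a root space, hence all of them.

For the remaining $Y$ we have $n\ge4$, and we use induction. Lemma 3 gives a face $\mathcal P(Z,D)$ with $Z$ not collinear, $N\ge3$ and $m<N$. Let $G$ be the projection to $U_N$ of $\Gamma(Y)\cap(U_m\times U_N)$.

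An edge $\{Z,Z'\}$ of $O(Z)$ pulls back to a face
$$(\{Z\}\times\Phi)\cup(\{Z'\}\times\Phi')$$
of $\mathcal P(Z,D)$. The sets $\Phi,\Phi'$ lie on a sphere, so each of their points is exposed. Expose $D$ in $\Phi$, adding a functional of the first coordinate to make the two maxima equal. Then do the same with a surviving point of $\Phi'$. We obtain an edge $\{(Z,D),(Z',D')\}$, so $Z'$ lies in the $G$-orbit of $Z$.

That orbit therefore contains every edge that it meets. Since $\Gamma(Z)=U_N$, it is all of $O(Z)$.

It follows that $G$ is transitive on the flags of eigenspaces of the type given by a generic $\operatorname{Re}((1-it)Z)$. This matrix has at least three eigenvalues, or two of equal multiplicity. Otherwise all branches would be affine, and (3) would make $Z$ collinear. By [O], $G\supset SU_N$.

As $m<N$, the simple algebra $\mathfrak{su}_N$ is not a subquotient of $\mathfrak u_m$. Hence $\Gamma(Y)\supset I_m\oplus SU_N$.

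Finally vary the subspace $\mathbb C^N$. In case (a) the spaces $\ker P_1(t)$ have dimension greater than $n/2$. They span $\mathbb C^n$, since a common top eigenvector would make $\lambda_1$ affine. In cases (b), (c1) and (c2), two different lines can be split off. So $\Gamma(Y)$ contains $SU_n$, and it also contains the scalars. ∎

## PART III: THE RIGIDITY THEOREM

**NOTATION:** A *family* of matrices $Y(s)$ is a real analytic semialgebraic function on an open interval. It is *homothetic* if
$$Y(s)\cong\rho(s)Y(s_0)+c(s)I,\qquad\rho(s)>0.$$
For nonscalar matrices, Specht's theorem expresses this as the constancy of certain analytic functions. So it suffices to verify it on a subinterval.

All the classes and choices in Part II are semialgebraic. After shrinking the ranges of the parameters, we may therefore assume that types and multiplicities are constant and that all choices are analytic. We do so without further comment.

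**Rigidity Theorem.** Let $n\ge3$, and let $Y(s)$ be a family in $M_n$ with no collinear or exceptional member. If $O(Y(s))$ is steady, then $Y(s)$ is homothetic.

We first recover the eigenvalue branches from the compressions.

**LEMMA 5.** Suppose $Y(s)$ satisfies (a), with constant multiplicities, on a rectangle of pairs $(s,t)$. Suppose each family $s\mapsto Y_t(s)$ is homothetic. Then, after translating and dilating $Y(s)$ by functions of $s$, all the $\lambda_j(s,t)$ and the orbits $O(Y_t(s))$ are independent of $s$.

*Proof.* Write $Y_t(s)\cong\rho Y_t(s_0)+cI$, where $\rho$ and $c$ depend on $(s,t)$. By (1), for $j\ge2$,
$$\lambda_j(s,t)=\rho\lambda_j(s_0,t)+\operatorname{Re}c+t\operatorname{Im}c,\qquad \lambda_j'(s,t)=\rho\lambda_j'(s_0,t)+\operatorname{Im}c.$$
So $\lambda_2-\lambda_3$ and its $t$-derivative are multiplied by the same factor $\rho$. Hence $\rho$ is independent of $t$. Normalize so that $\rho=1$ and $\operatorname{tr}Y(s)=0$.

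For fixed $s$, the functions
$$\partial_s\lambda_j=\operatorname{tr}\big(P_j(\partial_sH+t\,\partial_sK)\big)/\operatorname{rank}P_j$$
now agree for all $j\ne1$. By monodromy they agree for all $j\ne p$, for some $p\neq1$. Since $r\ge3$ they all agree, and since the trace is zero they vanish. It follows that $c=0$. ∎

The induction can lead to an exceptional compression. The next two results show that the block $D$ then supplies the missing rigidity.

**LEMMA 6.** Let $\mathcal P(X(s),D(s))$ be steady, with $X(s)$ exceptional. Suppose fixed functionals cut out a triangle through $X(s)$ in $O(X(s))$ for each $s$. If $L=L(X(s_0),D(s_0))$ is not invariant under $T$, then the ratios $|X_{12}|:|X_{13}|:|X_{23}|$ have zero derivative at $s_0$.

*Proof.* Let $Q_1,Q_2,Q_3$ be the first three coordinate projections. Their sum commutes with $X$, so it preserves $L$. Hence at least two of them do not preserve $L$. It suffices to show that if $Q=Q_3$ does not, then $|X_{31}|:|X_{32}|$ has zero derivative.

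Conjugate so that $X_{12}(s)>0$ and $X_{31}(s_0)>0$. Maximizing the real part of the $(1,2)$ entry over the triangle gives, by Lemma 1, the steady family
$$\Sigma_s=\{(e^{i\phi Q}X(s)e^{-i\phi Q},\,e^{i\phi Q}u):\phi\in\mathbb R/2\pi\mathbb Z,\ u\in S(X(s))D(s)U_m\}.$$

Choose $b\perp L$ with $Qb\not\perp L$. At $s_0$ we have $b^*e^{i\phi Q}u=(e^{i\phi}-1)b^*Qu$. The maximum over $u$ of the real part of its first entry is therefore $\eta|\sin(\phi/2)|$, with $\eta>0$. Adding a multiple of the real part of the $(3,1)$ entry gives
$$\eta|\sin(\phi/2)|+M\cos\phi.$$
For large $M$ this has exactly two maximizers $\pm\phi_0$, with $0<\phi_0<\pi$.

Put $v(s)=(X_{31}(s),X_{32}(s))$, and let $f$ be a complex linear functional with $f(v(s_0))=0$. Then $\ell_0=\operatorname{Re}f(X_{31},X_{32})$ vanishes on $\Sigma_{s_0}$. Lemma 2 gives
$$\operatorname{Re}\big(e^{i\phi_0}f(v'(s_0))\big)=\operatorname{Re}\big(e^{-i\phi_0}f(v'(s_0))\big).$$
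The same holds for $if$, so $f(v'(s_0))=0$. Thus $v'(s_0)\in\mathbb Cv(s_0)$. ∎

**PROPOSITION 7.** Let $Z(s)\in M_N$ be exceptional, with $0\ne L(Z(s),D(s))\ne\mathbb C^N$ for all $s$. If $\mathcal P(Z(s),D(s))$ is steady, then $Z(s)$ is homothetic.

*Proof.* **The irreducible case.** Use the triangles $X(s,t,\gamma)$ of Part II, on an open box of parameters. For fixed $s$, the tori coming from any open set of $(t,\gamma)$ generate $U_3$, so they cannot all preserve $L$. Lemma 6 thus applies to a dense set of $(t,\gamma)$. By continuity the ratios are independent of $s$ throughout the box.

Let $y\in\mathbb C^2$ be the lower left block of $Z$ in its own decomposition (2). Let $\Delta(\gamma)$ be the difference of the eigenvalues of $\operatorname{Re}(\gamma Z_t)$. The quantities
$$|X_{21}|^2+|X_{31}|^2=\|y\|^2,\qquad |X_{23}|\,\Delta(\gamma)=\tfrac12\|Z_tZ_t^*-Z_t^*Z_t\|$$
do not depend on $\gamma$. Hence $\Delta$ changes with $s$ only by a factor independent of $\gamma$. But $\Delta$ is the width function of the ellipse $W(Z_t)$. So $s\mapsto Z_t(s)$ is homothetic.

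Normalize by Lemma 5 and fix $t$. We may then take the upper left entry of $Z$ to be constant, and $Z_t$ to be a constant symmetric matrix. Now $|X_{23}|$, and with it $|X_{21}|$, is independent of $s$. So $|f^Ty|$ is independent of $s$ for an arc of real unit vectors $f$.

This determines the real parts of the entries of $yy^*$, and hence $yy^*$ up to transposition. Thus $Z(s)$ meets at most two orbits, and by continuity only one.

**The elliptic case.** We may assume $Z(s)=E(s)\oplus0$ with $E(s)$ symmetric. Let $h_s$ be the support function of $W(E(s))$. Fix $s_0$, use the notation of Part II for $E(s_0)$, and let a dot denote $\partial_s$ at $s_0$.

Choose $a_1,a_2\in\mathcal C$ on opposite rays, and any third point $a_3\in\mathcal C$. The three points $z(a_j)$ lie on an ellipse, so they are not on a line. By the implicit function theorem, for $(s,b)$ near $(s_0,(a_1,a_2,a_3))$ the equations
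$$h_s(b_j-\mu)=\tau\qquad(j=1,2,3) \tag{5}$$
have an analytic solution $(\mu,\tau)\in\mathbb C\times\mathbb R$ near $(0,1)$.

Let $w_j(s,b)$ be the weights belonging to $E(s)$ and the points $(b_j-\mu)/\tau$. At the base point $w=(1,1,0)$, and $w_3>0$ on a nonempty open set nearby.

On that open set, the face of $O(Z(s))$ for $\operatorname{Re}\sum_{j\le3}b_jX_{jj}$ is the triangle (4) for these points. Indeed, we may subtract the constant $\operatorname{Re}(\mu\operatorname{tr}X)$, and $h_s(-\mu)<\tau$ forces $v_j=0$ for $j>3$. Since $T$ and $S(X)$ generate $U_N$, the space $L$ is not invariant under $T$. So Lemma 6 applies.

By (4), $|X_{13}|^2/|X_{12}|^2$ is $w_3$ times an analytic function that does not vanish at the base point. The $s$-derivative of this product is zero on an open set, hence identically. Therefore $\dot w_3=0$ at the base point.

So $\mu$ stays on the line $a_1a_2$ to first order: $\dot\mu=\beta a_1$ with $\beta$ real. Differentiating (5) gives
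$$\dot h(a_j)=\dot\tau+\beta\operatorname{Re}(a_1z(a_j)).$$
The numbers $\operatorname{Re}(a_1z(a_j))$ have opposite signs for $j=1,2$. Those two equations thus determine $\dot\tau$ and $\beta$ independently of $a_3$. Hence
$$\dot h(a)=\dot\tau+\beta\operatorname{Re}(a_1z(a))\qquad(a\in\mathcal C).$$

The right side is stationary at $a=a_1$. Since $a_1$ can vary in an arc, $\dot h$ is constant on an arc of $\mathcal C$. By homogeneity and analyticity, $\dot h$ is a constant multiple of $h$. This holds for every $s_0$, so $h_s=\rho(s)h_{s_0}$ and $E(s)\cong\rho(s)E(s_0)$. ∎

*Proof of the Rigidity Theorem.* If $n=3$, then $Y(s)$ is normal. Use the edge $\{X_0(s_0),X_1(s_0)\}$ of Part II. Every functional of the diagonal that is near $\ell_*$ and vanishes on $X_0(s_0)-X_1(s_0)$ has this same face. By Lemma 2 it also vanishes on the derivative of $X_0-X_1$ at $s_0$. So the vector $(c_1-c_2,c_2-c_3,c_3-c_1)$ has constant real direction, and $Y(s)$ is homothetic.

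Let $n\ge4$ and proceed by induction. After shrinking, the same case of Lemma 3 holds for all $s$, and in case (a) it holds on a rectangle. The families $\mathcal P(Z(s),D(s))$ and $O(Z(s))$ are steady by Lemma 1.

Each noncollinear $Z(s)$ obtained in Part II is therefore homothetic. If it is not exceptional, this is the induction hypothesis. If it is exceptional, Proposition 7 applies, by Lemma 4 in case (a) and because $L$ is a line in case (b).

In cases (b) and (c2), every irreducible summand of $Y$ occurs in $Z$. By continuity each follows the homothety of $Z$, so $Y$ is homothetic. In case (c1), the homotheties of $Z_1$ and $Z_2$ agree on the nonscalar summand $z_3\oplus Y'$. They are therefore equal, and again $Y$ is homothetic.

In case (a), normalize by Lemma 5 and fix $t$. We may take $z$ and $Z$ in (2), and $R$ and $\lambda_1''$ in (3), to be constant. Put
$$\Phi_s=S(Z)D(s)U_m,\qquad \psi_s(B)=\max_{u\in\Phi_s}\operatorname{Re}\operatorname{tr}B^*u.$$
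It remains to show that $\Phi_s=\Phi_{s_0}$.

If $\{Z,gZg^*\}$ is an edge of $O(Z)$, the faces
$$(\{Z\}\times\Phi_s)\cup(\{gZg^*\}\times g\Phi_s)$$
form a steady family. By Lemma 1(iii), $\psi_s(B)-\psi_s(g^*B)+c$ cannot take both signs for any real $c$. So it is independent of $s$. Thus $\psi_s-\psi_{s_0}$ is invariant under left multiplication by $g$. It is also invariant under $S(Z)$. By the Edge Theorem it is invariant under $U_N$.

Let $D=D(s_0)$. By the Cauchy–Schwarz inequality, $g\mapsto\psi_{s_0}(gD)$ is maximal on $U_N$ at $g=I$. Hence so is $g\mapsto\psi_s(gD)$. Choose $u\in\Phi_s$ attaining $\psi_s(D)$. Then $\operatorname{Re}\operatorname{tr}(D^*g^*u)$ is maximal at $g=I$, so $uD^*=Du^*$.

Both $u$ and $D$ are injective, so they have the same range, and $u=Dg'$ for some $g'\in M_m$. Both satisfy (3), so $g'$ is unitary. Hence $\Phi_s=\Phi_{s_0}$. ∎

## PART IV: APPLICATIONS TO NUMERICAL RANGE

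**PROPOSITION 8.** If $n\ge4$ and the elliptic matrix $C=E\oplus0\in M_n$ is automatically convex, then $\det E=0$.

*Proof.* Take $E$ symmetric. Choose $a_1,a_2,a_3\in\mathcal C$ with $0$ interior to their triangle, and $a_4\in\mathcal C$ near $a_3$. Consider the face (4) with $l=4$.

It contains points given by vectors $x$ and $x'$ with supports $\{1,2,3\}$ and $\{1,2,4\}$. Choose $x_1,x_2,x_1'$ real and $x_2'$ imaginary. The matrices $I,\xi_1\xi_1^T,\xi_2\xi_2^T$ are independent, so $\alpha x+\beta x'$ can satisfy (4) only if $\alpha\beta=0$. Every Hermitian form on $\mathbb C^4$ gives a linear functional on this face. Minimizing the squared distance to the span of $x$ and $x'$ shows that our two points form an edge.

Apply Lemma 2 to $e^{i\theta}O(C)$ and this edge. With $\kappa(a)=\operatorname{Im}(az(a))$, we get
$$\sum|x_j|^2\kappa(a_j)=\sum|x_j'|^2\kappa(a_j).$$
Let $M$ be the real symmetric matrix with $\xi_j^TM\xi_j=\kappa(a_j)$ for $j\le3$. By (4), the last equation says that $\kappa(a_4)=\xi_4^TM\xi_4$.

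Write $\xi=(\cos\frac\phi2,\sin\frac\phi2)$ and $\zeta=e^{i\phi}$. As $a_4$ varies, we see that $\kappa$ agrees on an arc with a trigonometric polynomial in $\phi$ of degree at most one. Also
$$z=\xi^TE\xi=c+p\zeta+q\zeta^{-1},\qquad |p|\ne|q|,\qquad\det E=c^2-4pq.$$
Let primes denote $d/d\phi$. From $az=1+i\kappa$ and $\operatorname{Re}(az')=0$ we obtain
$$\operatorname{Re}(\bar zz')=\kappa\operatorname{Im}(\bar zz'),\qquad \operatorname{Im}(\bar zz')=|p|^2-|q|^2+\operatorname{Re}\big((\bar cp-c\bar q)\zeta\big). \tag{6}$$
These are identities of Laurent polynomials, once $\bar z$ is replaced by $\tilde z=\bar c+\bar p\zeta^{-1}+\bar q\zeta$.

If $c=0$, the terms of degree two in (6) give $pq=0$, and we are done.

If $c\ne0$, then $\bar cp\ne c\bar q$, so $\tilde zz'-z\tilde z'$ has a root $\zeta_0\ne0$. By (6), $\tilde zz'=z\tilde z'=0$ there. The functions $z'$ and $\tilde z'$ have no common root, because $|p|\ne|q|$.

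Nor can $z$ and $\tilde z$ have a common simple root. At such a root $\tilde zz'+z\tilde z'$ would vanish to order exactly one and $\tilde zz'-z\tilde z'$ to order at least two, contrary to (6). Therefore $z$ or $\tilde z$ has a double root, and $c^2=4pq$. ∎

*Proof of the Classification Theorem.* Sufficiency is [We], [T] and [LT].

Let $C$ be automatically convex. Adding a scalar to $C$ only translates $W_C(A)$. If $C$ is collinear, it belongs to the first class. If it is elliptic, it belongs to the second by Proposition 8.

Otherwise $C$ is not exceptional, because $n\ge4$. Parametrize $e^{i\theta}C$ by $s=\tan(\theta/2)$. Its orbits are steady by the Convexity Criterion, so the family is homothetic by the Rigidity Theorem. Thus the traceless part $C_0$ of $C$ satisfies $e^{i\theta}C_0\cong\rho(\theta)C_0$. Comparing norms gives $\rho=1$. By [LT], $C_0$ is unitarily similar to a block shift. ∎

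For $n\le2$ every matrix is automatically convex by [T]. For $n=3$ the three classes do not suffice.

**THEOREM 9.** A unitarily reducible $C\in M_3$ is automatically convex if and only if $C\cong E\oplus\lambda$ for some $E\in M_2$ and $\lambda\in W(E)$.

*Proof.* For normal $C$ this is [We] and [AT]. So let $C=E\oplus0$ with $E$ not normal. An invertible real linear map $z\mapsto\alpha z+\beta\bar z$ acts on matrices by $X\mapsto\alpha X+\beta X^*$, and it carries orbits to orbits and numerical ranges to numerical ranges.

Suppose $0\in W(E)$. By taking limits we may assume that $0$ is an interior point. A real linear map makes it a focus. Hence $C=\alpha Y+\beta Y^*$, with $Y$ nonnormal of rank one and $|\alpha|\ne|\beta|$. The functional $\operatorname{Re}\operatorname{tr}AX$ on $O(C)$ corresponds to $\operatorname{Re}\operatorname{tr}BX$ on $O(Y)$, where
$$B=\alpha A+\bar\beta A^*,\qquad[B,B^*]=(|\alpha|^2-|\beta|^2)[A,A^*].$$
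The condition $\det[A,A^*]\ne0$ defines a dense set invariant under rotation. By the Convexity Criterion it suffices to prove that the maximizer is unique for such $A$.

We use Tsing's description of rank one orbits [T]. The elements of $O(Y)$ are $x(\bar cx+px')^*$, with $x,x'$ orthonormal and fixed $c\in\mathbb C$, $p>0$. Maximizing over $x'$ gives $f(xx^*)$, where
$$f(\sigma)=\operatorname{Re}(c\operatorname{tr}B\sigma)+p\big(\operatorname{tr}B^*B\sigma-|\operatorname{tr}B\sigma|^2\big)^{1/2}.$$

This function is concave on the density matrices. At a maximizer $\sigma$ the radicand is positive, since otherwise a step of size $\epsilon$ toward $I/3$ gains order $\sqrt\epsilon$. The gradient at $\sigma$ is then a positive multiple of some $(B-\mu)^*(B-\mu)$, plus a scalar. So $\sigma$ is supported in the top eigenspace of this matrix.

If that eigenspace had dimension at least two, then $(B-\mu)^*(B-\mu)$ and $(B-\mu)(B-\mu)^*$ would each differ from the same scalar by a matrix of rank at most one. This would make $[B,B^*]$ singular. So every maximizer has rank one. The maximizers form a convex set, so there is only one. Since the radicand is positive, $x$ also determines $x'$.

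Now suppose $0\notin W(E)$. Map the two tangents from $0$ to the coordinate axes. After scaling, $O(C)$ becomes
$$\{xx^*+iyy^*:\|x\|=\|y\|=1,\ |x^*y|=q\},\qquad0<q<1.$$
In the original coordinates, $-|x_1|^2=\operatorname{Re}(aX_{11})$ for some $a\ne0$. On its face $\{x_1=0\}$, the function $\operatorname{Im}(aX_{11})$ is a nonzero multiple of $|y_1|^2$.

Fix $|y_1|^2=w\in[0,1-q^2]$. The maximum of $|x_2|^2-|x_3|^2+|y_2|^2-|y_3|^2$ on this face is the difference of the eigenvalues of a $2\times2$ matrix with trace $2-w$ and determinant $1-q^2-w$. It equals $\sqrt{w^2+4q^2}$, which is strictly convex in $w$.

Subtracting a suitable multiple of $w$ gives a face with two pieces, at $w=0$ and $w=1-q^2$. By Lemma 2, $O(e^{i\theta}C)$ is not steady. ∎

**EXAMPLE.** The matrix
$$C=\begin{pmatrix}0&2&0\\1&0&0\\0&0&0\end{pmatrix}$$
is not normal and has three distinct eigenvalues, so it belongs to none of the three classical classes. It is automatically convex by Theorem 9. By the Classification Theorem, $C\oplus0_k$ is not automatically convex for any $k\ge1$.

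**COMMENT.** The only matrices not classified here are the unitarily irreducible $3\times3$ matrices. We do not know whether any of them, apart from the block shifts plus scalars, is automatically convex.
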